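# Non-elliptic webs and Satake fibres: a proof by removing ears

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontaine, Kamnitzer and Kuperberg proved that the isometric embeddings of the dual diskoid of a non-elliptic $\mathrm{SL}_3$ web in the affine building form a dense subset of a component of the Satake fibre, and that this gives a bijection between webs and components. We give a short direct proof. It uses Euler's formula, the fact that two points of a projective plane determine a line, and the contractibility of the building.

## 1. Introduction

The theorem in question is [FKK, Theorem 1.4]. Its original proof has four stages.

1. Components and webs are each indexed by minuscule paths, using work of Haines [H] and Kuperberg [K].
2. A theory of geodesics in CAT(0) diskoids extends a generic polygon to a map of the diskoid that preserves distances from one base vertex.
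3. Geometric Satake, convolution in homology and a multiplicity computation show that the web basis is unitriangular in the Satake basis.
4. Unitriangularity shows that the construction does not depend on the base vertex.

The descriptions of rotation by Petersen–Pylyavskyy–Rhoades [PPR] and Fontaine–Kamnitzer [FK] give another approach to the last stage, still based on minuscule paths. Akhmejanov [A] recovered the diskoid as an intersection of two convex hulls of a generic polygon. His argument is the closest to ours, but it starts from the classification of components by growth diagrams. Related work includes Fontaine's extension of stages 2 and 3 to $\mathrm{SL}_n$ [F], the work of Gaetz–Striker–Swanson–Wu on $\mathrm{SL}_4$ [GSSW], and Early and Lam's embeddings of normal CAT(0) planar graphs in tropical linear spaces and buildings [EL].

**What is new.** The proof below uses none of the four stages, and assumes nothing about the number or dimension of the components. It rests on two observations.

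* The maps that fold no two adjacent triangles together form an irreducible variety, which embeds in the Satake fibre. One sees this by removing one boundary vertex, an *ear*, at a time.
* By irreducibility, isometry can be checked for one pair of vertices at a time. Apart from one easy case, a diskoid has at least three ears, so one can be removed without touching the given pair.

Several ingredients are borrowed. Finding a cap, Y or H on the boundary of a web is a standard device [K, KK]. Lemma 4 is the usual reduction of van Kampen diagrams [LS, Ch. V]. The two-line argument with 2-chains in §6 appears in [FKK, §5.3], where it is used to prove a least-area property. All of these are proved below.

## 2. Definitions and statement

### The building

Let $\mathcal O=\mathbb C[[t]]$ and $\mathcal K=\mathbb C((t))$. The affine Grassmannian $\mathrm{Gr}$ of $\mathrm{PGL}_3$ is the ind-variety of homothety classes of $\mathcal O$-lattices in $\mathcal K^3$. Its base point is $o=[\mathcal O^3]$. All varieties are reduced.

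Given lattices $M,L$, there are integers $a_1\ge a_2\ge a_3$ and a basis $(b_j)$ of $M$ such that $(t^{-a_j}b_j)$ is a basis of $L$. The distance $d([M],[L])$ is the dominant weight $(a_1,a_2,a_3)\in\mathbb Z^3/\mathbb Z(1,1,1)$. Weights carry the dominance order, and $\omega_1=(1,0,0)$, $\omega_2=(1,1,0)$.

Write $A\to B$ if $d(A,B)=\omega_1$, or equivalently $d(B,A)=\omega_2$. The building $\Delta$ is the clique complex of this graph. We use three textbook facts; see [AB, §6.9 and Ch. 11] and [Z, §§1.1, 2.1].

**(B1)** The complex $\Delta$ is two-dimensional and contractible. The group $\mathrm{PGL}_3(\mathcal K)$ preserves $d$ and is transitive on vertices.

**(B2)** The link of $B=[L]$ is the incidence graph of the projective plane $\mathbb P(t^{-1}L/L)$, so it has girth 6. A neighbour $X$ is a point if $B\to X$ and a line if $X\to B$. This identification is algebraic as $B$ varies. Every triangle of $\Delta$ is a directed 3-cycle.

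**(B3)** The condition $d(A,B)\le\mu$ is closed, and $d(A,C)\le d(A,B)+d(B,C)$. Given $A$, $B$ and $i$, equality holds for some $C$ with $d(B,C)=\omega_i$: increase $a_1,\dots,a_i$ by one.

Suppose $X\ne Z$ are two points, or two lines, in the link of $B$. By (B2), exactly one vertex is adjacent to all of $X,B,Z$: the joining line or the intersection point. We call it the *flip* $\phi(X,B,Z)$. It depends algebraically on $(X,B,Z)$.

For $\lambda\in\{\omega_1,\omega_2\}^n$, the *Satake fibre* is the projective variety of polygons
$$F(\lambda)=\{(P_0,\dots,P_n): P_0=P_n=o,\ d(P_{i-1},P_i)=\lambda_i\}.$$

### Webs

A *web* $w$ is an oriented graph in a disk, with $n$ univalent vertices on the boundary circle, whose other vertices are trivalent sources or sinks. Loops without vertices are allowed. Webs are taken up to isotopy fixing the boundary. The ends of edges at the boundary are the *legs*. A web is *non-elliptic* if every component meets the boundary and every internal face has at least six sides.

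The *dual diskoid* $D=D(w)$ has a vertex for each face of $w$, an arrow for each edge (rotated counterclockwise), and a triangle for each trivalent vertex. Its triangles are directed 3-cycles. The *weight* of a path in $D$ is the sum of $\omega_1$ for each forward step and $\omega_2$ for each backward step.

Going clockwise round the circle from a marked point gives the *boundary walk* $q_0,q_1,\dots,q_n=q_0$ of $D$, which may repeat vertices. The weights of its steps form the *boundary* $\lambda$ of $w$.

A *configuration* is a map $f$ from the vertices of $D$ to $\mathrm{Gr}$ that preserves arrows. By (B1), it can be translated so that $f(q_0)=o$. Such based configurations form a projective variety $Q(w)$, with a morphism
$$\pi:Q(w)\to F(\lambda),\qquad f\mapsto (f(q_0),\dots,f(q_n)).$$

For every path $\gamma$ from $p$ to $q$, (B3) gives
$$d(f(p),f(q))\le \operatorname{wt}(\gamma).\tag{1}$$
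Call $f$ *tight at $(p,q)$* if equality holds for some $\gamma$. This is an open condition on $Q(w)$, because strict inequality in (1) is closed by (B3). Call $f$ *isometric* if it is tight at every pair. Isometric configurations are injective, and they send non-adjacent vertices to non-adjacent vertices. The based ones form an open set $Q_g(w)\subseteq Q(w)$.

We will prove that isometric configurations exist when $w$ is non-elliptic. Then (1) shows that the paths from $p$ to $q$ have a least weight $d_D(p,q)$, and that $f$ is isometric exactly when it preserves $d_D$. So $Q_g(w)$ is the space $Q_g(D)$ of [FKK].

Finally, an edge of $w$ joining two trivalent vertices has an *end face* at each end, namely the face in the angle opposite the edge. Call $f$ *unfolded* if it takes different values on the two end faces of every such edge. Dually, two triangles sharing an edge have different images. The based unfolded configurations form an open set $Q^\circ(w)\subseteq Q(w)$.

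**Theorem.** *Let $w$ range over the non-elliptic webs with boundary $\lambda\in\{\omega_1,\omega_2\}^n$.*

(a) *The variety $Q^\circ(w)$ is smooth and irreducible of dimension $n$, and $\pi$ maps it isomorphically onto a locally closed subvariety of $F(\lambda)$.*

(b) *$Q_g(w)$ is a dense open subset of $Q^\circ(w)$.*

(c) *The sets $\pi(Q^\circ(w))$ cover $F(\lambda)$. The map $w\mapsto Z_w:=\overline{\pi(Q^\circ(w))}$ is a bijection onto the set of irreducible components of $F(\lambda)$.*

In particular, $\pi$ maps $Q_g(w)$ isomorphically onto a dense open subset of a component, and this gives a bijection between non-elliptic webs and components. That is [FKK, Theorem 1.4].

## 3. Ears

For $k\in\{0,1,2\}$, a *$k$-ear* is a face that contains exactly one arc of the boundary circle and has exactly $k$ angles at trivalent vertices. It is bounded by a cap, a Y or an H, respectively.

**Lemma 1.** *Let $w$ be a nonempty non-elliptic web.*

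(i) *Either $w$ has at least three ears, or it has exactly two and both are 0-ears.*

(ii) *$D$ is a simplicial complex, and any three pairwise adjacent vertices span a triangle.*

*Proof.* Let $w$ have $V$ faces, $E$ edges and $T$ trivalent vertices. The union of $w$ and the circle is connected, so Euler's formula gives $V-E+T=1$. A face with $m$ boundary arcs and $k$ trivalent angles has $e=m+k$ sides on $w$, counted with multiplicity. Summing over faces,
$$\sum(6-3m-k)=\sum(6-3e+2k)=6V-6E+6T=6.$$
Internal faces have $k\ge6$. So the only positive terms come from ears, and a $k$-ear contributes $3-k$. This proves (i).

It follows that no non-elliptic web has exactly one leg, and that one with two legs is a single arc. One with three legs has no 0-ear, since deleting the cap would leave one leg. It therefore has three 1-ears, and is a tripod.

A simple cycle of length $\ell$ in $D$, drawn transversally to $w$, encloses a non-elliptic web whose $\ell$ legs lie on distinct edges of $w$. Hence $\ell\ge3$, and if $\ell=3$ the cycle bounds a triangle. As $D$ is planar, this triangle is unique. This proves (ii). ∎

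Let $u=q_i$ be a $k$-ear, and put $x=q_{i-1}$ and $z=q_{i+1}$, with indices modulo $n$. Cut a small neighbourhood of the closed face $u$ off the disk. What remains is a non-elliptic web $w'$. Its dual is $D-u$, obtained by deleting all simplices containing $u$. There are three cases.

| $k$ | Maximal simplices containing $u$ | The walk $x,u,z$ becomes | Legs of $w'$ |
|---|---|---|---|
| 0 | the edge $ux$, with $x=z$ | $x$ | $n-2$ |
| 1 | the triangle $uxz$ | $x,z$ | $n-1$ |
| 2 | triangles $uxy$ and $uyz$, with $x\ne z$ | $x,y,z$ | $n$ |

By (B2), a configuration $f'$ of $D-u$ extends to $D$ as follows.

* **(E0)** If $k=0$, the choices of $f(u)$ form a $\mathbb P^2$: all points, or all lines, in the link of $f'(x)$.
* **(E1)** If $k=1$, they form a $\mathbb P^1$: the elements of that link incident with $f'(z)$.
* **(E2)** If $k=2$ and $f'(x)\ne f'(z)$, there is exactly one choice, $f(u)=\phi(f'(x),f'(y),f'(z))$.

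All inductions below are on the number of faces. They start with the empty web, for which $D$, $Q(w)$ and $F(\lambda)$ are points.

## 4. Unfolded configurations

**Lemma 2.** *Let $w$ be non-elliptic. Then $Q^\circ(w)$ is either empty or smooth and irreducible of dimension $n$. The map $\pi$ sends it isomorphically onto a locally closed subvariety of $F(\lambda)$.*

*Proof.* By Lemma 1 there is a $k$-ear $u=q_i$ other than $q_0$. Let $w'$ be as above, with boundary $\lambda'$ and boundary map $\pi'$. Define a locally closed set $F^+\subseteq F(\lambda)$ and a morphism $\rho:F^+\to F(\lambda')$ as follows.

| $k$ | Condition defining $F^+$ | Effect of $\rho$ |
|---|---|---|
| 0 | $P_{i-1}=P_{i+1}$ | delete $P_i$ and $P_{i+1}$ |
| 1 | $P_{i-1}$ is adjacent to $P_{i+1}$ | delete $P_i$ |
| 2 | $P_{i-1}\ne P_{i+1}$ | replace $P_i$ by $\phi(P_{i-1},P_i,P_{i+1})$ |

Put
$$Q^+=\{f\in Q(w): f|_{D-u}\in Q^\circ(w'),\ \pi(f)\in F^+\}.$$
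The condition $\pi(f)\in F^+$ is automatic for $k\le1$. For $k=2$ it is open, and it holds when $f$ is unfolded. So $Q^\circ(w)$ is an open subset of $Q^+$, and it suffices to prove both assertions for $Q^+$.

By (E0)–(E2), the restriction map $Q^+\to Q^\circ(w')$ is a $\mathbb P^2$-bundle, a $\mathbb P^1$-bundle or an open embedding. In these cases $w'$ has $n-2$, $n-1$ or $n$ legs, respectively. The first assertion follows by induction.

Also by induction, $Y'=\pi'(Q^\circ(w'))$ is locally closed, and $\pi'$ has an inverse morphism $\sigma:Y'\to Q^\circ(w')$. For $f\in Q^+$ we have $\rho(\pi(f))=\pi'(f|_{D-u})$; when $k=2$ this is the uniqueness of the flip. So $\pi$ maps $Q^+$ into the locally closed set $\rho^{-1}(Y')$. The inverse morphism sends $P$ to the configuration equal to $\sigma(\rho(P))$ on $D-u$ and to $P_i$ at $u$. ∎

**Lemma 3.** *Every non-elliptic web has a configuration that is both unfolded and isometric.*

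*Proof.* The statement does not involve the base point. By induction, for every ear $u$ there is an unfolded isometric configuration $f'$ of $D-u$.

*Step 1: $f'$ extends to an unfolded configuration $f$ of $D$.*

If $k=0$, every extension is unfolded. If $k=1$, the triangle $uxz$ shares an edge with at most one other triangle, so we need avoid at most one point of the $\mathbb P^1$ in (E1).

Let $k=2$. Since $f'$ is injective, $f'(x)\ne f'(z)$. So (E2) gives an extension $f$, under which $uxy$ and $uyz$ have different images. Suppose that a triangle $vxy$ of $D-u$ has $f(v)=f(u)$. Then $f'(v)$ is adjacent to $f'(z)$, so $v$ is adjacent to $z$, because $f'$ is isometric. By Lemma 1(ii), $vyz$ is a triangle. The four triangles
$$uxy,\quad vxy,\quad vyz,\quad uyz$$
close up around $y$. Thus $y$ is an internal face with four sides, a contradiction. By symmetry there is no fold along $yz$ either.

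In particular $Q^\circ(w)$ is nonempty, and hence irreducible by Lemma 2.

*Step 2: for each pair $(p,q)$, some unfolded configuration is tight at $(p,q)$.*

If there is an ear $u\notin\{p,q\}$, use the extension from Step 1. It is tight at $(p,q)$ because $f'$ is.

Otherwise $p$ and $q$ are distinct 0-ears, by Lemma 1(i). Take $u=q$, with neighbour $x$, and let $\omega$ be the weight of the step from $x$ to $q$. By (B3), we can extend $f'$ so that
$$d(f(p),f(q))=d(f'(p),f'(x))+\omega.$$
This extension is unfolded. It is tight at $(p,q)$ because $f'$ is tight at $(p,x)$.

After translation, Step 2 shows that tightness at $(p,q)$ defines a nonempty open subset of the irreducible variety $Q^\circ(w)$. These finitely many open sets have a common point. ∎

Lemmas 2 and 3 give part (a) of the theorem. Every isometric configuration is injective, and therefore unfolded, since $D$ is simplicial. So $Q_g(w)$ is a nonempty open subset of $Q^\circ(w)$, which gives part (b).

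## 5. Filling a polygon

**Lemma 4.** *Every $P\in F(\lambda)$ lies in $\pi(Q^\circ(w))$ for some non-elliptic web $w$.*

*Proof.* Since $\Delta$ is simply connected, the closed path $P$ can be turned into the constant path $(o)$ by finitely many moves of the forms
$$(A,B,A)\leftrightarrow(A),\qquad (A,B,C)\leftrightarrow(A,C)\quad\text{with $ABC$ a triangle}.$$
Draw the successive paths on parallel lines, with a point for each step and a labelled interval for each vertex. Join consecutive lines by parallel strands together with one cup, cap or trivalent vertex, according to the move.

The result is a graph in a disk whose faces are labelled by vertices of $\Delta$. Orient each edge according to the arrow between the labels on its two sides. Triangles of $\Delta$ are directed cycles, so each trivalent vertex is a source or a sink. We obtain a web $w$ and $f\in Q(w)$ with $\pi(f)=P$.

Choose such a pair $(w,f)$ with the fewest trivalent vertices. Erase each component that misses the boundary, together with everything it encloses, and give the erased region the label of the surrounding face.

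Suppose that an edge joining two trivalent vertices has end faces with equal labels. Replace the H around that edge by two arcs parallel to it, so that the end faces merge. The labels still define a configuration with boundary $P$, and there are two fewer trivalent vertices. This contradicts minimality, so $f$ is unfolded.

Now let $p$ be an internal face. The labels across its successive sides form a closed walk in the link of $f(p)$. The faces across sides $j-1$ and $j+1$ are the end faces of side $j$, so this walk never backtracks. Since the link has girth 6, the face $p$ has at least six sides. Thus $w$ is non-elliptic. ∎

## 6. The bijection

We now prove part (c). By (a) and Lemma 4, the $Z_w$ are closed irreducible sets of dimension $n$ that cover $F(\lambda)$. There are countably many webs, and an irreducible complex variety is not a countable union of proper closed subsets. So every component of $F(\lambda)$ lies in some $Z_w$, and therefore equals it. All components thus have dimension $n$, and so every $Z_w$ is a component.

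Suppose that $Z_{w_1}=Z_{w_2}$. By (a) and (b), the sets $\pi(Q_g(w_1))$ and $\pi(Q_g(w_2))$ are dense and open in this component, so they meet. We obtain simplicial embeddings $f_j:D_j=D(w_j)\to\Delta$, for $j=1,2$, with the same boundary polygon $P$.

Let $[D_j]$ be the sum of the triangles of $D_j$, oriented clockwise. Both chains $(f_j)_*[D_j]$ have boundary $P$, so their difference is a 2-cycle. A contractible two-dimensional complex has no nonzero 2-cycles. Hence $f_1(D_1)$ and $f_2(D_2)$ have the same oriented triangles.

Each $D_j$ is the union of its triangles and its boundary walk, so $f_1(D_1)=f_2(D_2)$. The isomorphism $f_2^{-1}f_1:D_1\to D_2$ preserves the arrows, the boundary walk and the orientation of each triangle. Dually, it is an isomorphism $w_1\to w_2$ of oriented graphs that fixes the boundary points and preserves the cyclic order at every trivalent vertex. Since every component meets the boundary, these data determine a web up to isotopy. So $w_1=w_2$.

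This completes the proof of the theorem. ∎

## 7. Complement: the exact image

The proof in [FKK, §5.3] also identifies the dense subset $\pi(Q_g(w))$. This is not needed above, but the same induction recovers it.

**Proposition.** *A polygon $P\in F(\lambda)$ lies in $\pi(Q_g(w))$ if and only if $d(P_i,P_j)=d_D(q_i,q_j)$ for all $i,j$.*

*Proof.* Necessity is clear. For sufficiency, drop the base point condition. We show by induction that a polygon with these distances extends to exactly one configuration $f$, and that $f$ is isometric.

Let $u=q_i$ be any ear. The value of $d(P_{i-1},P_{i+1})$ shows that $P$ satisfies the condition defining $F^+$. So extensions of $P$ to $D$ correspond bijectively to extensions of $\rho(P)$ to $D-u$. By (1) and Step 1 of Lemma 3, $d_{D-u}$ is the restriction of $d_D$.

We claim that $\rho(P)$ has the boundary distances of $D-u$. Given this, induction shows that $f$ exists, is unique, and is tight at all pairs avoiding $u$. Since $u$ was arbitrary, the only possible remaining pair consists of two ears, and there $f$ is tight by hypothesis.

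The claim is clear for $k\le1$. For $k=2$ we may assume $u\to x$, by passing to dual lattices if necessary. Represent $P_i$, $P_{i-1}$, $P_{i+1}$ and the flip by lattices
$$L_u\ \subset\ L_x,\,L_z\ \subset\ L_y=L_x+L_z\ \subset\ t^{-1}L_u.$$
Fix a boundary vertex $q_j\ne u$ and a lattice $M$ representing $P_j$. Let $a(L)\in\mathbb Z^3$ be the exponents of $L$ relative to $M$, as in §2. Each exponent is monotone in $L$, and $a_1(L)=\min\{c:t^cL\subseteq M\}$. So, with $e_1,e_2,e_3$ the standard basis,
$$a(L_x)=a(L_u)+e_r,\qquad a(L_z)=a(L_u)+e_s,\qquad a(L_y)=a(L_u)+(1,1,1)-e_h,$$
where $h\notin\{r,s\}$.

By hypothesis, $r$ and $s$ are the same for $P$ as for the boundary of an isometric configuration $g$. A path of least weight from $q_j$ to $u$ arrives from $x$, $z$ or $y$. For $g$, this gives $r=3$, $s=3$ or $h=1$, respectively. In every case $(r,s)\ne(1,1)$.

It follows that $r$ and $s$ determine $h$. This is clear if $r\ne s$. If $r=s\ne1$, then $a_1(L_y)=\max(a_1(L_x),a_1(L_z))=a_1(L_u)$, so $h=1$. Hence $h$ is the same for $P$ as for $g$, and $d(P_j,[L_y])=d_D(q_j,y)$. This proves the claim. ∎
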